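# All branching-stable point measures on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin, Cortines and Mallein classified the branching-stable point measures whose intensity has a finite Laplace transform. We classify all locally finite branching-stable point measures on $\mathbb R$, with no moment or support assumption and with shifts allowed. Their moment condition is replaced by a necessary and sufficient series test, which yields new stable laws of infinite intensity for every negative exponent. We also classify the solutions of the stability equation at a single generation, and prove an almost sure growth law with an explicit constant.

## 1. Results

Let $\mathcal N$ be the space of point measures on $\mathbb R$ that are finite on bounded sets. We write $a\mathbf x+b$ for the image of $\mathbf x$ under $y\mapsto ay+b$, and $\sqcup$ for superposition. For a random $S\in\mathcal N$, let $S_n$ be the $n$-th generation of the branching random walk with reproduction law $S$, started from $\delta_0$. We study the equations
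$$S_n\overset d=a_nS+b_n,\qquad a_n>0,\quad b_n\in\mathbb R. \tag{1}$$

### The construction

The following construction comes from [3]. Let $\mathcal L$ be the set of nonzero $\mathbf x\in\mathcal N$ carried by $(0,\infty)$. List the atoms as $0<x_1\le x_2\le\cdots$, with $x_k=\infty$ if there are fewer than $k$. A *litter measure* is a nonzero measure $\Lambda$ on $\mathcal L$ with $h(r):=\Lambda(x_1\le r)<\infty$ for all $r$.

An ancestor is born at time $0$ at position $0$. Individuals never move or die. Each carries an independent Poisson process of intensity $dt\otimes\Lambda$. A point $(t,\mathbf x)$ means that at age $t$ the individual has a litter, whose child of *rank* $k$ is placed at distance $x_k$ to its right. Let $X_t=X_t^\Lambda$ be the point measure of the positions of all individuals born by time $t$. It need not be locally finite. Since Poisson processes have no memory, $(X_n)_{n\ge0}$ is a branching random walk.

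For $\alpha>0$ and a finite nonzero measure $\lambda$ on $\{\mathbf x\in\mathcal L:x_1=1\}$, let $\Lambda_{\alpha,\lambda}$ be the image of $y^{\alpha-1}dy\otimes\lambda$ under $(y,\mathbf x)\mapsto y\mathbf x$. Put
$$c_K(\lambda)=\int\sum_{k\le K}x_k^{-\alpha}\,\lambda(d\mathbf x),\qquad 1\le K\le\infty .$$

### What was known

Bertoin, Cortines and Mallein [3, Section 2] assume that (1) holds for all $n$ with $b_n=0$, and that
$$\mathbb E\int e^{-\vartheta x}S(dx)<\infty\quad\text{for some }\vartheta\ge0. \tag{2}$$
They prove that the solutions are the zero measure, a single atom with a strictly stable position, and the measures $X_1^{\Lambda_{\alpha,\lambda}}$ with $c_\infty(\lambda)<\infty$. Their proof uses (2) throughout, by way of the theory of branching Lévy processes [4] and the many-to-one formula. Under a further $L^p$ condition, they show that $S[0,x]/\mathbb ES[0,x]$ converges in law as $x\to\infty$.

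Bertoin and Yang [5] later gave sufficient conditions for attraction to these laws, again with $c_\infty(\lambda)<\infty$. I know of no earlier classification without (2).

### What is new

**Theorem A (classification).** *For a random $S\in\mathcal N$, the following are equivalent.*

1. *An identity (1) holds for every $n$.*
2. *An identity (1) holds for $n=2$ and for $n=3$.*
3. *Either $S=0$ a.s.; or $S=\delta_\xi$ with $\xi$ stable, possibly constant; or $S\overset d=u+\sigma X_1^{\Lambda_{\alpha,\lambda}}$, where $u\in\mathbb R$, $\sigma=\pm1$, $\alpha>0$ and*
$$\sum_{K\ge1}\frac1{K\,c_K(\lambda)^{1/(1+\alpha)}}=\infty . \tag{3}$$

*In the last case $(u,\sigma,\alpha,\lambda)$ is unique, $a_n=n^{-1/\alpha}$ and $b_n=(n-a_n)u$.*

Theorem A follows from a result about one equation. Consider the relation
$$\Lambda(cA)=c^\alpha\Lambda(A)\quad\text{for all measurable }A\subset\mathcal L. \tag{4}$$
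Call $\Lambda$ *$(q,\alpha)$-homogeneous* if (4) holds for $c=q^{1/\alpha}$, and *$\alpha$-homogeneous* if it holds for all $c>0$. Throughout, set $\beta=1+\alpha$ and, for $z\ge1$,
$$L(z)=\int\min(\mathbf x(0,1],z)\,\Lambda(d\mathbf x),\qquad \Phi(z)=\int_1^z\frac{dy}{y\,L(y)^{1/\beta}} .$$
For $\Lambda=\Lambda_{\alpha,\lambda}$ we have $L(K)=c_K(\lambda)/\alpha$, so (3) says that $\Phi(\infty)=\infty$.

**Theorem B (one equation).** *Let $q\ge2$ be an integer, $a>0$ and $b\in\mathbb R$. A random $S\in\mathcal N$ satisfies $S_q\overset d=aS+b$ if and only if one of the following holds.*

*(i) $S=0$ a.s.*

*(ii) $S=\delta_\xi$, and the sum of $q$ independent copies of $\xi$ has the law of $a\xi+b$.*

*(iii) $a=q^{-1/\alpha}$ for some $\alpha>0$, and $S\overset d=\frac b{q-a}+\sigma X_1^\Lambda$, where $\sigma=\pm1$ and $\Lambda$ is a $(q,\alpha)$-homogeneous litter measure with $\Phi(\infty)=\infty$.*

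*In (iii), $\sigma$ and $\Lambda$ are unique.*

The function $\Phi$ also gives the exact growth rate.

**Theorem C (growth).** *If (3) holds and $S=X_1^{\Lambda_{\alpha,\lambda}}$, then almost surely*
$$\lim_{x\to\infty}\frac{\Phi(S[0,x])}{x^{\alpha/\beta}}=C_\alpha:=\beta\Big(\frac{\Gamma(\beta)}{\alpha^\alpha}\Big)^{1/\beta}.$$

Under the $L^p$ hypothesis of [3], the weak limit theorem there describes $S[0,x]$ on a finer scale. Theorem C needs no such hypothesis.

**Examples.** If $c_\infty(\lambda)=\infty$, then $\mathbb ES(I)=\infty$ for every nonempty open interval $I\subset(0,\infty)$, as one sees by counting the ancestor's children. So (2) fails.

Take $\lambda=\alpha\delta_{\mathbf x}$ with $x_k^{-\alpha}\sim\rho(\log k)^{\rho-1}/k$, where $\rho>0$. Then $L(z)\sim(\log z)^\rho$, and (3) holds exactly when $\rho\le\beta$. Theorem C gives
$$\log S[0,x]\sim\Big(\frac{\beta-\rho}{\beta}C_\alpha\Big)^{\beta/(\beta-\rho)}x^{\alpha/(\beta-\rho)}\quad(\rho<\beta),\qquad \log\log S[0,x]\sim C_\alpha x^{\alpha/\beta}\quad(\rho=\beta).$$
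For $1<\rho\le\beta$, even the random integral $\int e^{-\vartheta x}S(dx)$ is a.s. infinite for every $\vartheta$. The simplest new example has $\alpha=1$ and litters $\{y,2y,3y,\dots\}$ born at rate $dt\,dy$. It satisfies $S_n\overset d=S/n$ and $\log S[0,x]\sim x$.

**Related ideas.** Formally, the case $\alpha=0$ of the test $\Phi(\infty)=\infty$ is the classical non-explosion test for Markov branching processes [8, Chapter V]. Tests with a fractional power occur in Sevast'yanov's work on Bellman–Harris processes [10] and in Gripenberg's work on Volterra equations [7]. Here siblings are spread out, with arbitrary dependence between their number and their positions. For explosion of general branching processes, see [1, 2, 9]; the infinite-intensity case is described in [1] as having partial results. None of these criteria is used below. In Section 4, the device of killing at a mass threshold and comparing generators is taken from [5].

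## 2. The test for local finiteness

In this section $\Lambda$ is $(q,\alpha)$-homogeneous. If (4) holds for $c$, the Poisson processes are invariant in law under $(t,\mathbf x)\mapsto(c^{-\alpha}t,c\mathbf x)$. Hence
$$cX_{c^\alpha t}\overset d=X_t. \tag{5}$$

Let $L_r(z)=\int\min(\mathbf x(0,r],z)\Lambda(d\mathbf x)$. For integer $K$ we have $L_r(K)=\sum_{k\le K}\Lambda(x_k\le r)$. By (4) and monotonicity in $r$,
$$Q^{-1}r^\alpha L(z)\le L_r(z)\le Q\,r^\alpha L(z) \tag{6}$$
with $Q=q$. If $\Lambda$ is $\alpha$-homogeneous, we take $Q=1$. The function $L$ is positive, finite and nondecreasing, and $h(r)=L_r(1)\asymp r^\alpha$.

**Proposition 1.** *If $\Phi(\infty)<\infty$, then for each $t>0$, $X_t$ is a.s. not locally finite.*

*Proof.* Put $\varepsilon_n=L(2^n)^{-1/\beta}$. Since $\varepsilon_n\log2\le\Phi(2^n)-\Phi(2^{n-1})$ for $n\ge1$, the sum $R=\sum_{n\ge0}\varepsilon_n$ is finite.

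We construct stopping times $T_n$ and, at time $T_n$, a set of $2^n$ selected individuals in $[0,\sum_{j<n}\varepsilon_j]$. Start with $T_0=0$ and the ancestor. After $T_n$, count the new children of the selected individuals that are born within distance $\varepsilon_n$ of their parent, counting at most $2^n$ per litter. By the strong Markov property, the count is a compound Poisson process. Its jumps are at most $2^n$, and its mean per unit time is
$$2^nL_{\varepsilon_n}(2^n)\ge 2^n/(Q\varepsilon_n).$$
Let $T_{n+1}$ be the first time the count is at least $2^n$, and add $2^n$ of these children to the selected set.

The count at $T_{n+1}$ is at most $2^{n+1}$, so Wald's identity gives $\mathbb E(T_{n+1}-T_n)\le2Q\varepsilon_n$. Thus $\sup_nT_n<\infty$ a.s., and $\mathbb P(X_s[0,R]=\infty)\to1$ as $s\to\infty$. By (5), $X_t[0,q^{k/\alpha}R]\overset d=X_{q^kt}[0,R]$. Let $k\to\infty$. ∎

Define the *height* of an individual as its birth time plus its position. Let $N(r)\in[1,\infty]$ be the number of individuals of height at most $r$.

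**Proposition 2.** *Suppose $\Phi(\infty)=\infty$, and let $\gamma>(Q\Gamma(\beta))^{1/\beta}$. Then for all large $R$,*
$$\mathbb P\big(\Phi(N(R))>\gamma R\big)\le2^{1-\sqrt R}.$$
*In particular, every $X_t$ is a.s. locally finite.*

*Proof.* Mark each individual independently with probability $\eta\in(0,1)$. Let
$$v(r)=1-\mathbb E(1-\eta)^{N(r)}$$
be the probability that some individual of height at most $r$ is marked. The function $v$ is nondecreasing, and $v(0)=\eta$.

*Step 1: a linear inequality.* Fix an integer $K\ge1$. The expected number of children of the ancestor with rank at most $K$ and height at most $r$ is $\int_0^rL_y(K)\,dy$. If an individual of height at most $r$ is marked, then one of the following occurs:

- the ancestor is marked;
- the subtree of a child of rank at most $K$ contains such an individual;
- a child of rank greater than $K$ has height at most $r$.

In the last case, at least $K$ children of rank at most $K$ have height at most $r$. The union bound, Markov's inequality and (6) therefore give
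$$v(r)\le\eta+QL(K)\int_0^ry^\alpha\Big(v(r-y)+\frac1K\Big)dy. \tag{7}$$

*Step 2: growth from level $1/K$.* Fix $\gamma'$ with $(Q\Gamma(\beta))^{1/\beta}<\gamma'<\gamma$, and put $\kappa=\gamma'L(K)^{1/\beta}$. Suppose $v(r_0)\le1/K$, so that also $\eta\le 1/K$. For $0\le\Delta\le R-r_0$, (7) gives
$$v(r_0+\Delta)\le\frac{1+2QL(K)R^\beta}K+QL(K)\int_0^\Delta y^\alpha v(r_0+\Delta-y)\,dy .$$
Multiply by $e^{-\kappa\Delta}$ and take the supremum over $\Delta$. Since
$$QL(K)\int_0^\infty y^\alpha e^{-\kappa y}dy=Q\Gamma(\beta)(\gamma')^{-\beta}<1,$$
we obtain
$$v(r_0+\Delta)\le C_1\frac{1+2QL(K)R^\beta}K\,e^{\kappa\Delta},\qquad C_1=\big(1-Q\Gamma(\beta)(\gamma')^{-\beta}\big)^{-1}. \tag{8}$$

*Step 3: iteration over scales.* For $j\ge1$ put $K_j=2^{j^2}$ and
$$\varphi_j=\Phi(K_{j+1})-\Phi(K_j)\le(2j+1)(\log2)\,L(K_j)^{-1/\beta}.$$
Call $j$ *good* if $L(K_j)\le j^{3\beta}$. The sum of $\varphi_j$ over all other $j$ is at most $C_0=\sum_j(2j+1)j^{-3}<\infty$. Hence the sum over good $j$ diverges.

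Let $i=\lceil R^{1/4}\rceil$. Let $J>i$ be the least integer such that the sum of $\varphi_j$ over good $j\in(i,J]$ is at least $\gamma R$. Choose $\eta=1/K_J$ and set $r_J=0$. For $j=J,\dots,i+1$, put $r_{j-1}=\min(R,r_j+\varphi_j/\gamma)$ if $j$ is good, and $r_{j-1}=r_j$ otherwise. Then $r_i=R$.

We show by downward induction that $v(r_j)\le1/K_j$ for $i\le j\le J$. This holds for $j=J$, and the step is immediate if $j$ is not good. If $j>i$ is good, then $R\le j^4$, and (8) with $K=K_j$ gives
$$v(r_{j-1})\le\frac{C_1(1+2Qj^{7\beta})\,2^{(2j+1)\gamma'/\gamma}}{K_j}\le\frac{2^{2j-1}}{K_j}=\frac1{K_{j-1}}.$$
The second inequality holds for all $j>i$ once $R$ is large, because $\gamma'<\gamma$.

Thus $v(R)\le2^{-\sqrt R}$. Since $(1-\eta)^{K_J}\le1/2$, we get $\mathbb P(N(R)\ge K_J)\le2^{1-\sqrt R}$. By the minimality of $J$ and the bound $\Phi(z)\le L(1)^{-1/\beta}\log z$,
$$\Phi(K_J)\le\Phi(K_{i+1})+C_0+\gamma R=\gamma R+O(\sqrt R).$$
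Applying this with a slightly smaller $\gamma$ proves the estimate.

Since $N$ is nondecreasing and $\Phi(\infty)=\infty$, every $N(r)$ is a.s. finite. Finally, $X_t[0,x]\le N(t+x)$. ∎

## 3. Nontrivial solutions live on a half-line

**Lemma 3.** *Let $\nu$ take values in $\{0,1,\dots,\infty\}$, and let $q\ge2$. Suppose that generation $q$ of the Galton–Watson process with offspring variable $\nu$ has the law of $\nu$. Then either $\nu=1$ a.s., or $\nu\in\{0,\infty\}$ a.s.*

*Proof.* Suppose $\mathbb P(0<\nu<\infty)>0$. Then $f(s)=\mathbb Es^\nu$ is a strictly increasing map of $[0,1)$ into itself, and $f^{\circ q}=f$. So $f^{\circ(q-1)}$ is the identity. If $f(s)\ne s$ for some $s$, the orbit of $s$ is strictly monotone, which is impossible. Hence $f(s)=s$ for all $s$. ∎

**Proposition 4.** *Suppose $S_q\overset d=aS+b$, and $S$ is neither a.s. zero nor a.s. a single atom. Then $a<1$. Moreover, for one sign $\sigma$, the measure $\sigma\big(S-\frac b{q-a}\big)$ a.s. has exactly one atom at $0$ and none in $(-\infty,0)$.*

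*Proof.* Lemma 3 applied to $S(\mathbb R)$ gives $\mathbb P(S(\mathbb R)=\infty)>0$. So the intensity $\mu=\mathbb ES$ has infinite total mass. It may also be infinite on bounded sets.

*Step 1: $a\le1$.* By induction, $S_{q^j}\overset d=a^jS+d_j$, where $d_0=0$ and $d_{j+1}=qd_j+a^jb$. Suppose $a>1$, and choose $R$ with $\mu[-R,R]>1$.

Split $q^k$ generations into one block of length $1$, followed by $q-1$ blocks of length $q^j$ for each $0\le j<k$. In a block of length $q^j$, retain the descendants whose displacement over that block lies in $d_j+[-Ra^j,Ra^j]$. The numbers retained at the ends of the blocks form a supercritical Galton–Watson process $Z$, with offspring variable $S[-R,R]$.

Since $(q-1)\sum_{j<k}d_j=d_k-b\sum_{j<k}a^j$, the individuals retained at the end lie within $Ca^k$ of $d_k$, with $C$ independent of $k$. So the finite variable $S[-C,C]$ stochastically dominates $Z_{1+(q-1)k}$ for every $k$. This is impossible, because $Z_n\to\infty$ with positive probability.

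Thus $a\le1<q$. Replacing $S$ by $S-b/(q-a)$, we assume from now on that $b=0$.

*Step 2: if $\mu$ charges both open half-lines, then $\mu[0,\infty)=\mu(-\infty,0]=\infty$.* Let $m(\theta)=\int e^{\theta x}\mu(dx)\in(0,\infty]$. Then $m(\theta)^q=m(a\theta)$. The function $m$ is lower semicontinuous, is strictly convex where finite, and tends to $\infty$ at $\pm\infty$.

Suppose $m$ is finite somewhere. It then has a unique minimiser $\theta$, and $\theta\ne0$ because $m(0)=\infty$. The functional equation gives $(\min m)^q=\min m$. Hence $m(\theta)=m(a\theta)=1$, which forces $a=1$. The probability measure $\varrho(dx)=e^{\theta x}\mu(dx)$ then satisfies $\varrho^{*q}=\varrho$. Its characteristic function is continuous and takes finitely many values, so $\varrho=\delta_0$. This is a contradiction, so $m\equiv\infty$.

Order the atoms of $S$ by modulus, breaking ties by sign. Let $\mu_j$ be the intensity of those among the first $j$ atoms that lie in $[-j,j]$, and let $m_j(\theta)=\int e^{\theta x}\mu_j(dx)$. Then $m_j\uparrow\infty$ pointwise. The sets $\{m_j\le2\}$ decrease to the empty set and are eventually compact. So $m_j>2$ everywhere for some $j$.

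The Cramér–Chernoff theorem, applied to the compactly supported measure $\mu_j$ after normalisation, gives
$$\lim_n\big(\mu_j^{*n}[0,\infty)\big)^{1/n}=\inf_{\theta\ge0}m_j(\theta)\ge2 .$$
But $\mu^{*q^k}[0,\infty)=\mu[0,\infty)$ for all $k$. Hence $\mu[0,\infty)=\infty$. The other half-line is symmetric.

*Step 3: $\mu$ does not charge both open half-lines.* Suppose it does. We first grow a large population near $0$, and then steer part of it into a very small interval. By Step 2 there are $0<\delta<D$ and an integer $B$ such that $\min(S[0,D],B)$ and $\min(S[-D,0],B)$ both have mean at least $3$, and
$$p:=\min\big\{\mathbb P(S[\delta,D]\ge1),\ \mathbb P(S[-D,-\delta]\ge1)\big\}>0.$$

Let a retained individual in $[-D,0]$ retain its children with displacement in $[0,D]$, up to a maximum of $B$. For an individual in $(0,D]$, use displacements in $[-D,0]$ instead. All retained individuals stay in $[-D,D]$.

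By Chebyshev's inequality, $M$ such individuals retain at least $2M$ children with probability at least $1-B^2/M$. This probability is also at least $p_0^M$ for some $p_0>0$. Multiplying the better of these bounds over $M=1,2,4,\dots$ gives a constant $c>0$ with
$$\mathbb P(S_n[-D,D]\ge2^n)\ge c\quad\text{for all }n. \tag{9}$$

Choose an integer $w\ge0$ such that $\ell=q^w$ satisfies $\ell\delta\ge D/a$. Starting in $[-D/a,D/a]$, any $\ell$ steps with sizes in $[\delta,D]$, each directed towards the origin, end in $[-D,D]$. (At the origin, use either direction.) Now rescale, using $S_{q^j}\overset d=a^jS$. An individual in $[-Da^{j-1},Da^{j-1}]$ has, with probability at least $p^\ell$, a descendant in $[-Da^j,Da^j]$ exactly $\ell q^j$ generations later.

Chain these events for $j=1,\dots,k$. An individual in $[-D,D]$ has, with probability at least $p^{\ell k}$, a descendant in $[-Da^k,Da^k]$ after $g_k=\ell(q+\dots+q^k)$ generations. Put $n_k=\ell q^{k+2}-g_k\ge q^k$. Conditionally on the event in (9) with $n=n_k$, the variable
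$$S_{\ell q^{k+2}}[-Da^k,Da^k]$$
stochastically dominates a binomial variable with parameters $2^{n_k}$ and $p^{\ell k}$. The latter tends to infinity in probability. But the displayed variable has the law of $S[-Da^{-w-2},Da^{-w-2}]$ for every $k$. This is a contradiction.

*Step 4: the atom at the origin.* After a reflection, $S$ is carried by $[0,\infty)$. Then $S_n\{0\}$ is a Galton–Watson process with finite offspring numbers. By Lemma 3, $S\{0\}$ is a.s. $0$ or a.s. $1$.

Suppose it is $0$. Let $M_n$ be the leftmost atom of $S_n$, with $M_n=\infty$ if $S_n=0$. Then $M_q\ge M_1$, strictly on $\{M_1<\infty\}$. Therefore $\mathbb Ee^{-M_q}<\mathbb Ee^{-M_1}\le\mathbb Ee^{-aM_1}$, contradicting $M_q\overset d=aM_1$. So $S\{0\}=1$ a.s.

Identify each individual with its child at the same position. Individuals are then immortal, and the ancestor produces an independent, possibly empty, litter at each step. In particular,
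$$\mathbb Ee^{-S_q(0,r]}\le\big(\mathbb Ee^{-S(0,r]}\big)^q.$$
If $a=1$, this forces $S(0,r]=0$ a.s. for all $r$, which is excluded. Hence $a<1$. ∎

## 4. Recovering the litter measure

**Proposition 5.** *Let $S=\delta_0\sqcup S^*\in\mathcal N$, where $S^*$ is carried by $(0,\infty)$ and is not a.s. zero. Suppose $S_q\overset d=aS$ with $a=q^{-1/\alpha}$, $\alpha>0$. Then there is a unique $(q,\alpha)$-homogeneous litter measure $\Lambda$ such that $S\overset d=X_1^\Lambda$. In particular, $X_1^\Lambda$ is a.s. locally finite.*

*Proof.* We keep the interpretation with immortal individuals. Put $H(r)=-\log\mathbb P(S(0,r]=0)$. Generation $q$ misses $(0,r]$ exactly when all $q$ litters of the ancestor do. Hence $H(r/a)=qH(r)$. Since $H$ is nondecreasing, $H(0+)=0$ and $H\not\equiv0$, we have $0<H(r)<\infty$ for all $r>0$.

Let $Y_k=a^{-k}S$. Then $q$ generations with reproduction law $Y_{k+1}$ give the law of $Y_k$, and $q^k$ generations with reproduction law $Y_k$ give the law of $S$. Also,
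$$\mathbb P(Y_k(0,r]>0)=1-e^{-q^{-k}H(r)}. \tag{10}$$

*Step 1: convergence in total variation.* Fix $r$. Let $\pi_k$ be the law of $Y_k|_{(0,r]}$ conditioned to be nonzero. Run $q$ generations with reproduction law $Y_{k+1}$, conditioned on the result charging $(0,r]$. The result, restricted to $(0,r]$, has law $\pi_k$. It contains the restriction of the ancestor's first litter that charges $(0,r]$, and this restriction has law $\pi_{k+1}$.

Gluing these couplings gives random point measures $\zeta_0\ge\zeta_1\ge\cdots$ with $\zeta_k\sim\pi_k$. They are finite and nonzero, so the sequence is a.s. eventually constant. Hence $\pi_k$ converges in total variation. By (10), the measures
$$\Lambda_k^r=q^k\,\mathbb P\big(Y_k|_{(0,r]}\in\cdot\ ,\ Y_k(0,r]>0\big)$$
converge in total variation to a measure $\Lambda^r$ of mass $H(r)$, carried by the nonzero finite point measures on $(0,r]$.

*Step 2: the measure $\Lambda$.* The measures $\Lambda^r$ are consistent under restriction, once the zero configuration is discarded, because the $\Lambda_k^r$ are. Apply Kolmogorov's extension theorem separately on each set $\{j-1<x_1\le j\}$, $j\ge1$. This gives a litter measure $\Lambda$ whose restrictions are the $\Lambda^r$.

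Let $A=\{\mathbf x:\mathbf x|_{(0,r]}\in A'\}$ with $0\notin A'$. Then
$$\Lambda(A)=\lim_kq^{k+1}\mathbb P(a^{-k-1}S^*\in A)=q\Lambda(aA).$$
Such sets determine a litter measure, so $\Lambda$ is $(q,\alpha)$-homogeneous.

*Step 3: identification.* Fix $r$ and $M\ge1$. Let $E$ be the set of point measures on $[0,r]$ with mass at most $M$. Extend bounded measurable functions on $E$ by zero to measures of larger mass.

Let $P_k$ be the following sub-Markov kernel on $E$: run one generation with reproduction law $Y_k$, delete the atoms beyond $r$, and kill if the mass exceeds $M$. The mass in $[0,r]$ never decreases, and deleted atoms have no descendants in $[0,r]$. Therefore
$$P_k^{q^k}(\delta_0,A)=\mathbb P(S|_{[0,r]}\in A),\qquad A\subset E. \tag{11}$$

The process $X^\Lambda_t|_{[0,r]}$, killed when its mass exceeds $M$, is a Markov jump process that changes state at most $M$ times. Its generator is the bounded operator
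$$GF(\mathbf y)=\sum_{y\in\mathbf y}\int\Big[F\big(\mathbf y\sqcup(y+\mathbf x)|_{[0,r]}\big)-F(\mathbf y)\Big]\Lambda^r(d\mathbf x),$$
where the sum counts multiplicities. This description does not require $X^\Lambda$ to be locally finite.

By (10), in one step of $P_k$ the probability that two or more atoms have a new child within distance $r$ is $O(q^{-2k})$, uniformly on $E$. Together with Step 1, this gives $P_k=I+q^{-k}G+o(q^{-k})$ in operator norm. Both $P_k$ and $e^{tG}$ are contractions, so
$$\|P_k^{q^k}-e^G\|\le q^k\|P_k-e^{q^{-k}G}\|\to0.$$
By (11), $\mathbb P(S|_{[0,r]}\in A)=\mathbb P(X_1^\Lambda|_{[0,r]}\in A)$ for all measurable $A\subset E$. Let $M\to\infty$. Since $S[0,r]$ is a.s. finite, so is $X_1^\Lambda[0,r]$, and the two restrictions have the same law. As $r$ is arbitrary, $S\overset d=X_1^\Lambda$.

*Step 4: uniqueness.* Let $\Lambda$ be any litter measure, and let $A'$ be a measurable set of nonzero point measures on $(0,r]$ with bounded mass. The form of $G$ shows that
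$$\Lambda(\mathbf x|_{(0,r]}\in A')=\lim_{t\downarrow0}t^{-1}\mathbb P(X^\Lambda_t|_{(0,r]}\in A').$$
If $\Lambda$ is $(q,\alpha)$-homogeneous, then $X_{q^{-k}}\overset d=a^{-k}X_1$ by (5). So the law of $X_1$ determines $\Lambda$. ∎

## 5. Proofs of Theorems A and B

*Proof of Theorem B.* Cases (i) and (ii) are clearly solutions. In case (iii), $X_1$ is locally finite by Proposition 2, and $X_q\overset d=aX_1$ by (5). With $u=b/(q-a)$, we get $S_q\overset d=qu+a\sigma X_1\overset d=aS+b$.

Conversely, let $S$ be a solution not of type (i) or (ii). Propositions 4 and 5 give the representation in (iii) and the uniqueness of $\Lambda$. Proposition 1 forces $\Phi(\infty)=\infty$. Since $\Lambda$ has infinite mass, $X_1$ has infinitely many atoms and is unbounded to the right. This determines $\sigma$. ∎

*Proof of Theorem A.* Clearly 1 implies 2. The measure $\Lambda_{\alpha,\lambda}$ is $\alpha$-homogeneous, so 3 implies 1, with the stated constants, by Theorem B.

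Assume 2, and apply Theorem B with $q=2$. If $S=\delta_\xi$, we use Lévy's classical result that a real law satisfying the stability identity for $n=2$ and $n=3$ is stable [6, Chapter VI].

In case (iii), a shift and a reflection reduce us to $S=X_1^\Lambda$, with $\Lambda$ $(2,\alpha)$-homogeneous and $\Phi(\infty)=\infty$. Comparing leftmost atoms gives $b_3=0$. Now $S_3\overset d=X_1^{3\Lambda}$ and $a_3S\overset d=X_1^{\Lambda'}$, where $\Lambda'(A)=\Lambda(a_3^{-1}A)$. Both $3\Lambda$ and $\Lambda'$ are $(2,\alpha)$-homogeneous, so they are equal by uniqueness. In particular $h(a_3^{-j})=3^jh(1)$ for all $j\ge1$. Since $h(r)\asymp r^\alpha$, we get $a_3=3^{-1/\alpha}$.

Thus (4) holds for $c$ in the dense group $\{(2^i3^j)^{1/\alpha}:i,j\in\mathbb Z\}$. For continuous compactly supported $f\ge0$, the map
$$c\mapsto\int\Big(1-e^{-\sum_kf(cx_k)}\Big)\Lambda(d\mathbf x)$$
is continuous by dominated convergence. These integrals determine a litter measure: their differences are the Laplace functionals of the finite measures $(1-e^{-\sum_k f(x_k)})\Lambda(d\mathbf x)$. Hence (4) holds for all $c>0$.

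Put $\lambda(A)=\alpha\Lambda(x_1\le1,\ \mathbf x/x_1\in A)$. By (4),
$$\Lambda(x_1\le r,\ \mathbf x/x_1\in A)=r^\alpha\lambda(A)/\alpha.$$
So $\Lambda=\Lambda_{\alpha,\lambda}$, and $\Phi(\infty)=\infty$ is (3).

For uniqueness, $u$ is the extreme atom of $S$, and $\sigma$ is the direction in which $S$ is unbounded. The exponent $\alpha$ is determined by $-\log\mathbb P(X_1(0,r]=0)=h(1)r^\alpha$. Then Theorem B determines $\Lambda$, and hence $\lambda$. ∎

## 6. Proof of Theorem C

Now $Q=1$, and by (5) the law of $X_t[0,x]$ depends only on $tx^\alpha$. We show that for each $\varepsilon>0$ there is $\delta'>0$ with
$$\mathbb P\Big(\big|x^{-\alpha/\beta}\Phi(S[0,x])-C_\alpha\big|>\varepsilon\Big)=O(x^{-\delta'}). \tag{12}$$
The Borel–Cantelli lemma then gives almost sure convergence along each geometric sequence. Since $\Phi(S[0,x])$ is nondecreasing in $x$, the theorem follows by letting the ratio of the sequence decrease to $1$.

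**Upper bound.** Let $s=(x/\alpha)^{\alpha/\beta}$. Then $S[0,x]\overset d=X_s[0,\alpha s]\le N(\beta s)$, and $\Gamma(\beta)^{1/\beta}\beta s=C_\alpha x^{\alpha/\beta}$. So Proposition 2 gives the upper half of (12).

**A truncated process.** For an integer $K\ge1$, delete every individual of rank greater than $K$, together with its descendants. For $A>0$, let $W$ count the remaining individuals whose birth time and position are both at most $\tau=AL(K)^{-1/\beta}$. We claim that
$$\mathbb EW=m_A:=\sum_{n\ge0}\frac{(\Gamma(\beta)A^\beta)^n}{n!\,\Gamma(\alpha n+1)},\qquad\operatorname{Var}W\le Km_A^3. \tag{13}$$

The birth times and positions of the first generation have intensity $\mu_K=\alpha L(K)x^{\alpha-1}dt\,dx$. As in [3], convolution gives
$$\mu_K^{*n}([0,t]\times[0,x])=\frac{(\Gamma(\beta)L(K)tx^\alpha)^n}{n!\,\Gamma(\alpha n+1)}.$$
Summing over $n$ gives the mean.

For $t,x\le\tau$, let $V_g(t,x)$ be the variance of the number of remaining individuals of generation at most $g$ in $[0,t]\times[0,x]$. Apart from the ancestor, this number is a Poisson sum over the ancestor's litters. Consider a litter with $n\le K$ remaining children in the box. The second moment of its contribution is at most the sum of the variances of its subtrees plus $n^2m_A^2$, and $n^2\le Kn$. Hence
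$$V_g(t,x)\le(\mu_K*V_{g-1})(t,x)+Km_A^2\,\mu_K([0,t]\times[0,x]),\qquad V_0=0.$$
Iterating gives $V_g(\tau,\tau)\le Km_A^2\sum_{n\ge1}\mu_K^{*n}([0,\tau]^2)\le Km_A^3$. Monotone convergence of the first two moments, as $g\to\infty$, proves (13).

Apply Stirling's formula to the term of $m_A$ with $n=\lfloor AC_\alpha/\beta\rfloor$. This gives
$$\liminf_{A\to\infty}A^{-1}\log m_A\ge C_\alpha. \tag{14}$$

**Lower bound.** Fix $0<\gamma<C_\alpha$. By (14), we can choose $A$ and $\delta\in(0,1)$ such that $B=\lfloor m_A/2\rfloor\ge2$ and $(1-\delta)^2(\log B)/A\ge\gamma$.

Write $U(s)=X_s[0,s]$. For large $s$, set
$$j_0=\lceil\log_Bs\rceil,\qquad k_j=\lceil B^{(1-\delta)j}\rceil,\qquad s_{j_0}=\delta s,\qquad s_{j+1}=s_j+AL(k_j)^{-1/\beta}.$$
Since $k_j\le B^j$ and $\Phi(\infty)=\infty$, we have $s_j\to\infty$.

The number of the ancestor's litters born by time $\delta s$ with $x_1\le\delta s$ is Poisson with mean $h(1)(\delta s)^\beta$. As $B^{j_0}\le Bs$ and $\beta>1$, Chebyshev's inequality gives $\mathbb P(U(s_{j_0})<B^{j_0})=O(s^{-\beta})$.

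Given $U(s_j)\ge B^j$, the branching property at time $s_j$ shows that $U(s_{j+1})$ dominates a sum of $B^j$ independent copies of $W$, with $K=k_j$. By (13) and $B\le m_A/2$,
$$\mathbb P\big(U(s_{j+1})<B^{j+1}\ \big|\ U(s_j)\ge B^j\big)\le4m_Ak_jB^{-j}.$$
Summing over $j$, we find that $U(s_j)\ge B^j$ for all $j\ge j_0$, outside an event of probability $O(s^{-\delta})$.

Choose $J\ge j_0$ with $s_J\le s<s_{J+1}$. Outside the exceptional event, $U(s)\ge B^J$. Since $L$ is nondecreasing,
$$(1-\delta)s<A\sum_{j=1}^JL\big(B^{(1-\delta)j}\big)^{-1/\beta}\le\frac{A\,\Phi(B^{(1-\delta)J})}{(1-\delta)\log B}\le\frac{A\,\Phi(U(s))}{(1-\delta)\log B}.$$
Thus $\mathbb P(\Phi(U(s))<\gamma s)=O(s^{-\delta})$. As $S[0,x]\overset d=U(x^{\alpha/\beta})$, this is the lower half of (12). ∎
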